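\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Matsubara Correlation Functions\\ of the Multichannel Anderson Model at Finite $N$ and $M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the wide-band $SU(N)\times SU(M)$ Anderson model, whose local moment regime is the multichannel Kondo problem, at finite $N$ and $M$ and for any temperature, hybridization and level splittings. Every impurity correlation function at given Matsubara frequencies, including the electron Green function and the dynamical spin and flavor susceptibilities, follows from an ordered product of explicit finite matrices. For $N=M$, which covers the two-channel model, it is a connection coefficient of a finite system of linear ordinary differential equations. The case $N\ne M$ is a limit of this one. The non-crossing equations are recovered by neglecting a single commutator of order $1/N$.
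\end{abstract}
\maketitle

A local moment overscreened by several conduction channels~\cite{NB} is the standard example of an impurity that is not a Fermi liquid. The thermodynamics of this multichannel Kondo problem is known from the Bethe ansatz~\cite{BA}, and its critical behavior from conformal field theory~\cite{AL}. Transport and relaxation measurements, however, probe frequency dependent quantities through the whole crossover.

Cox and Ruckenstein~\cite{CR} approached these quantities through the $SU(N)\times SU(M)$ Anderson model. They showed that the non-crossing approximation (NCA) is exact for $N,M\to\infty$ at fixed $M/N$, and they obtained the Green function and the susceptibilities at $T=0$ and low frequency. Later large $N$ work added finite temperature scaling forms~\cite{PGKS} and the full $T=0$ crossover~\cite{Florens}. At finite $N$ and $M$, Bolech and Andrei~\cite{Bolech} expressed the free energy through infinitely many nonlinear integral equations, and the two-channel Green function is known near the fixed point~\cite{JBA}. Other exact dynamical results concern special anisotropies~\cite{EK}, the flow away from the two-channel fixed point~\cite{SMF}, or form factor expansions~\cite{LSS}. We know of no exact expression for the Green function or the dynamical susceptibilities of this model at finite $N,M\ge2$ and general temperature.

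Here we derive such expressions, for any number of impurity operators at any Matsubara frequencies. We add to the action an interaction that vanishes because of the pseudo-particle constraint. With its help the pseudo-particles can be integrated out exactly, one frequency at a time. Integrability is not assumed.

Two earlier ideas are involved. The first is to regard an impurity as an operator on a Fock space attached to the thermal circle~\cite{BLZ} and to relate its eigenvalues to a differential equation~\cite{ODE}. For multichannel Kondo models such a relation was conjectured in Ref.~\cite{GLW}. The second is the Capelli identity for matrices with the Manin property~\cite{Capelli}, of which Eq.~(\ref{commute}) below gives a frequency dependent version. The triangular structure that results resembles the one used by Sutherland~\cite{Sutherland}.

The Hamiltonian is
\begin{align}
H={}&\sum_{k\sigma\alpha}\epsilon_k c^\dagger_{k\sigma\alpha}c_{k\sigma\alpha}
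+\sum_{\sigma=1}^N\varepsilon^0_\sigma f^\dagger_\sigma f_\sigma
+\sum_{\alpha=1}^M\eta^0_\alpha b^\dagger_\alpha b_\alpha\nonumber\\
&+\frac{V}{\sqrt{N_s}}\sum_{k\sigma\alpha}\left(f^\dagger_\sigma b_\alpha c_{k\sigma\alpha}+{\rm h.c.}\right),
\end{align}
and physical states have $Q=n_f+n_b=1$. The density of states is $\rho D^2/(\epsilon^2+D^2)$, and $\Delta=\pi\rho V^2$. We measure all energies in units of $2\pi T$, so that $\beta=2\pi$, and put $g=\Delta/2\pi$. From now on $m,p$ are half-integer frequencies, $n,k$ are integer frequencies, and $j,l$ may be either. The wide-band limit is $D\to\infty$ at fixed $g$, $\varepsilon_\sigma$ and $\eta_\alpha$, where
\begin{equation}
\varepsilon^0_\sigma=\varepsilon_\sigma+2gM\ln D,\qquad
\eta^0_\alpha=\eta_\alpha+2gN\ln D .
\label{ct}
\end{equation}
We abbreviate $\delta=\sum_\sigma\varepsilon_\sigma-\sum_\alpha\eta_\alpha$.

Collect the Fourier components of the pseudo-particles into vectors $\Phi_m=(f_{\sigma m})$ and $\Phi_n=(b_{\alpha n})$. To generate a correlation function, we add to the action one term $\sum_j\bar\Phi_{\mu j}\,s\,\Phi_{\mu',j-\omega}$ for each operator in it. Each source $s$ has its own indices $\mu,\mu'$ and frequency $\omega\neq0$. It obeys $s^2=0$, and it anticommutes if $\omega$ is a half-integer. (Zero frequency insertions are obtained by varying and rediagonalizing the level energies.) Let $Z_Q$ be the partition function with sources in the sector $Q$, divided by that of the free band, and let $\Xi=\sum_Qe^{-2\pi Q\lambda}Z_Q$, with ${\rm Re}\,\lambda$ large. The object we want is $Z=Z_1$.

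We write the pseudo-particle action as a sum of ``rows'', $S=\sum_jS_j$, where
\begin{align}
S_j&=\bar\Phi_j\cdot(d_j\Phi_j+w_j),\nonumber\\
d_{\sigma m}&=\lambda+\varepsilon^0_\sigma-im,\qquad d_{\alpha n}=\lambda+\eta^0_\alpha-in,\nonumber\\
w_{\sigma m}&=\sum_{\alpha,n}\psi_{\sigma\alpha,m-n}b_{\alpha n}+\sum_{m'\ne m}A_{m-m'}f_{\sigma m'}+\mbox{sources},\nonumber\\
w_{\alpha n}&=\sum_{\sigma,m}\bar\psi_{\sigma\alpha,m-n}f_{\sigma m}+\sum_{n'\ne n}B_{n'-n}b_{\alpha n'}+\mbox{sources}.
\label{rows}
\end{align}
Here $\psi$ is the conduction field at the impurity multiplied by $V/\sqrt\beta$, and $A,B$ are auxiliary commuting fields. These fields are averaged by Wick's rule. The only nonzero contractions are
\begin{equation}
\langle\psi_{\sigma\alpha,p}\bar\psi_{\sigma\alpha,p}\rangle=ig\,{\rm sgn}(p)\,r(p),\qquad
\langle A_kB_k\rangle=-ig\,{\rm sgn}(k)\,r(k),
\label{cov}
\end{equation}
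with $r(p)=D/(D+|p|)$.

The auxiliary fields leave $\Xi$ unchanged. Indeed, in the expansion in $V$ and the sources they multiply each impurity history by
\[
\exp\int\!\!\int d\tau\,d\tau'\,\langle A(\tau)B(\tau')\rangle\,n_f(\tau)\,[Q-n_f(\tau')] .
\]
The kernel is odd in $\tau-\tau'$ and has zero mean, so the exponent vanishes.

We next change the regularization. Set $r=1$, keep only $|j|\le L$ with $L$ an integer, and replace $\ln D$ by $\ln L$ in Eq.~(\ref{ct}). Call the resulting finite dimensional integral $\Xi_L$. We prove below that, in each order of $g$,
\begin{equation}
\lim_{L\to\infty}C_L\Xi_L=e^{\pi[(N-M)\lambda+\delta]}\lim_{D\to\infty}\Xi,\qquad
C_L=\left[\frac{2\pi}{\Gamma(L+\frac12)^2}\right]^N\left[\frac{L!^2}{2\pi}\right]^M .
\label{cutoff}
\end{equation}

The average with $r=1$ can be represented by operators. Impose
\begin{equation}
\{\psi_{\sigma\alpha,p},\bar\psi_{\sigma\alpha,p}\}=-2ig,\qquad [A_k,B_k]=2ig,
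\end{equation}
with all other brackets zero. Give $\psi_p,\bar\psi_p,A_k,B_k$ the \emph{weights} $p,-p,k,-k$, and let the operators of negative weight annihilate a vacuum $|0\rangle$. The vacuum values of $\frac12[\psi_p,\bar\psi_p]$ and $\frac12\{A_k,B_k\}$ then agree with Eq.~(\ref{cov}). Since $S$ is linear in these operators, the average of $e^{-S}$ is $\langle0|e^{-S}|0\rangle$.

We supply the missing pair $A_0,B_0$ by making, \emph{in the fermion rows only}, the replacement
\begin{equation}
\lambda\to\lambda+2ig\,\partial_\lambda,\qquad\mbox{so that}\qquad [d_{\sigma m},d_{\alpha n}]=2ig .
\label{zero}
\end{equation}
States are now functions of $\lambda$, and $|0\rangle$ is constant. The effect of this replacement follows from
\[
e^{-\lambda(x+x')-2igx\partial_\lambda}\,1=e^{-\lambda(x+x')}e^{igx(x+x')},\qquad
x=\textstyle\sum\bar ff,\quad x'=\sum\bar bb .
\]
It turns $\Xi_L$ into $\exp(ig\,\partial_\lambda\sum_\sigma\partial_{\varepsilon_\sigma})\,\Xi_L$.

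The point of the construction is that \emph{all rows now commute}. For two rows of the same statistics this is immediate. In the remaining case
\begin{equation}
[S_m,S_{n'}]=\sum_{\sigma\alpha}\ \sum_{m'+n=m+n'}(-2ig+2ig)\,\bar f_{\sigma m}f_{\sigma m'}\bar b_{\alpha n'}b_{\alpha n}=0 .
\label{commute}
\end{equation}
The first contribution comes from $\{\psi,\bar\psi\}$. The second comes from $[A,B]$ if $m'\ne m$, and from Eq.~(\ref{zero}) if $m'=m$. Hence $e^{-S}=e^{-S_L}e^{-S_{L-1/2}}\cdots e^{-S_{-L}}$.

We integrate the rows from right to left. Later rows still contain $\Phi_j$, so before integrating over it we insert $e^{\theta_j\cdot\Phi_j}$, where $\theta_j$ has the statistics of $\Phi_j$. Afterwards we represent $\Phi_j$ by $\partial/\partial\theta_j$, and at the end we set $\theta=0$. The entries of any one row commute or anticommute among themselves, so each step is an ordinary Gaussian integral. It acts on the current state $\Psi$ as
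\begin{equation}
R_j\Psi=(\det d_j)^{\pm1}\left[e^{\theta_j\cdot\Phi_j}\Psi\right]_{\Phi_j\to-d_j^{-1}w_j},
\label{R}
\end{equation}
with the upper sign for fermions. The $\Phi_j$ are moved to the left before the substitution, and in $w_j$ each $\Phi_l$ with $l<j$ stands for $\partial/\partial\theta_l$.

The $R_j$ are \emph{finite matrices}. To see this, give $\Phi_l$, $\theta_l$ and a source the weights $l$, $-l$ and $\omega$. Every term of $w_j$ has weight $j$. Thus $R_j$ conserves the total weight, and it also conserves the number of $\Phi$'s minus the number of $\theta$'s. After row $j$ the state lies in the space ${\cal V}_j$ spanned by the monomials
\[
(\mbox{sources})\times(\theta_l\mbox{'s with }l\le j)\times(\mbox{equally many }\Phi_l\mbox{'s with }l>j)\times(\mbox{Fock state})
\]
of total weight zero. Each pair $\theta\Phi$ and each Fock excitation has weight at least $\frac12$, while the weight of the sources is bounded below. So ${\cal V}_j$ is finite dimensional. It does not depend on $L$, and a shift of labels identifies ${\cal V}_{j+1}$ with ${\cal V}_j$. The restriction $|l|\le L$ may be dropped in $w_j$: no $\theta_l$ with $l<-L$ is present, and terms containing a $\Phi_l$ with $l>L$ are removed at the end.

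Let $\langle0|$ select the monomials made of sources alone. Combining Eqs.~(\ref{cutoff})--(\ref{R}) gives our first result. \emph{For all $N$ and $M$,}
\begin{equation}
\lim_{L\to\infty}C_L\langle0|R_LR_{L-\frac12}\cdots R_{-L}|0\rangle
=\sum_{Q\ge0}e^{-2\pi q\lambda}\left[e^{\pi\delta}Z_Q\right]_{\varepsilon_\sigma\to\varepsilon_\sigma-iq\Delta},
\label{product}
\end{equation}
\emph{where $q=Q-(N-M)/2$.} The limit is taken in each order of $g$. We show below that the resulting series for $Z$ converges for every $g$ to the wide-band limit of the model. We first sum this series and describe its physical content, and then give the two postponed proofs.

\underline{Differential Equations:}
Let $N=M$. With $\varepsilon,\eta$ in place of $\varepsilon^0,\eta^0$, write
\[
R_{-1/2}=F(\lambda+2ig\partial_\lambda),\qquad R_0=G(\lambda),\qquad K(\lambda)=R_0R_{-1/2} .
\]
Then $R_nR_{n-1/2}=K(\lambda-in)$. The matrix $F$ is a polynomial of degree $N$, because each $f_\sigma$ is substituted at most once. The matrix $G$ is rational. Choose a monic polynomial $u$, of degree $\kappa$ say, such that $uG$ is a polynomial, and consider
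\begin{equation}
u(\partial_t)\,y=(uG)(\partial_t)\;F\big(\partial_t+2ig(\pi-t)\big)\;e^{-it}y ,\qquad y(t)\in{\cal V}_0 .
\label{ode}
\end{equation}
Let ${\cal P}$ project on the monomials without $\theta$ and $\Phi$, and put
\begin{equation}
\nu_Q=\tfrac N2-i\delta+N\Delta(1-2Q).
\end{equation}
We take $\delta\neq0$, since $Z$ at $\delta=0$ follows by continuity. For each $v={\cal P}v$ there is a unique solution equal to $t^{\nu_0-1}$ times a power series with constant term $v$. Continued along $0<t<2\pi$, it takes the form
\begin{equation}
y=(2\pi-t)^{\nu_1-1}\,[\,{\cal C}v+O(2\pi-t)\,]+\mbox{analytic}
\label{conn}
\end{equation}
near $t=2\pi$. Our second result is that, \emph{for every $\Delta>0$,}
\begin{equation}
Z=\frac{-2\pi i\,\langle0|{\cal C}|0\rangle}{\Gamma(\nu_0)\,\Gamma(1-\nu_1)} .
\label{main}
\end{equation}

We begin the proof with the local statements. Apart from the determinants, $K$ tends for $\lambda\to\infty$ to a matrix $K_0$ that sets $\Phi_{-1/2}=\Phi_0=0$ and shifts the labels. This matrix commutes with ${\cal P}$. It is the identity on the range of ${\cal P}$ and is nilpotent on the range of $1-{\cal P}$. The coefficient of $y^{(\kappa)}$ in Eq.~(\ref{ode}) is $1-e^{-it}K_0$, whose inverse is ${\cal P}/(1-e^{-it})$ plus an entire function. The first order system for $(y,\dots,y^{(\kappa-1)})$ therefore has only simple poles, at $t=2\pi Q$.

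The image of each residue consists of vectors $(0,\dots,0,v)$ with $v={\cal P}v$. By Eq.~(\ref{R}), ${\cal P}R_j{\cal P}=(\det d_j)^{\pm1}{\cal P}$. So only the determinants enter the ${\cal P}$ block of the coefficient of $y^{(\kappa-1)}$, and the residue acts on these vectors as the number
\[
-i\left[\delta+\tfrac{i}{2}N+2igN(\pi-2\pi Q)-i\kappa\right]=\nu_Q-\kappa .
\]
The residue is thus diagonalizable, with eigenvalues $0$ and $\nu_Q-\kappa$. These do not differ by an integer, and the Frobenius method gives the stated solution and Eq.~(\ref{conn}).

Now rescale the oscillators by $\sqrt g$ and work in each order of $\sqrt g$. Define $\phi(\lambda)=\int_0^\infty e^{-\lambda t}y(t)\,dt$, on a path passing just below $2\pi,4\pi,\dots$. Each Taylor coefficient of $y$ obeys a linear system with periodic coefficients, driven by lower orders multiplied by polynomials in $t$. Away from the singular points it grows at most exponentially in the strip $|{\rm Im}\,t|\le1$, so $\phi$ exists for large ${\rm Re}\,\lambda$. Since $\nu_0$ is not an integer, partial integration with finite parts at $t=0$ gives no boundary terms. Equation~(\ref{ode}) becomes $\phi(\lambda)=K(\lambda)\phi(\lambda+i)$, with $K$ taken at the energies $\varepsilon_\sigma+i\Delta$. Hence
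\begin{equation}
\phi(\lambda-iL)=K(\lambda-iL)\cdots K(\lambda+iL-i)\,\phi(\lambda+iL).
\label{iter}
\end{equation}

For large $L$, move the path down for $\phi(\lambda+iL)$ and up for $\phi(\lambda-iL)$. In the second case it is caught on the singular points. Watson's lemma and Hankel's integral give
\begin{align}
\phi(\lambda+iL)&\simeq\Gamma(\nu_0)(iL)^{-\nu_0}v,\nonumber\\
\phi(\lambda-iL)&\simeq\Gamma(\nu_0)(-iL)^{-\nu_0}v-\frac{2\pi i\,(-iL)^{-\nu_1}}{\Gamma(1-\nu_1)}\,e^{-2\pi\lambda}\,{\cal C}v+\dots .
\label{asy}
\end{align}
The relative errors are $1/L$ times powers of $\ln L$. The omitted terms are proportional to $L^{-\nu_Q}e^{-2\pi Q\lambda}$ with $Q\ge2$, and the exponential bound makes them summable. For $N=M$ the counterterms (\ref{ct}) amount to $\lambda\to\lambda+2gN\ln L$, which turns every $L^{-\nu_Q}$ into $L^{-\nu_0}$.

The product in Eq.~(\ref{iter}) cannot make these errors significant. Each factor is its scalar value at $g=0$ times $K_0+O(1/(1+|n|))$, and every correction carries $\sqrt g$ or a source. The product of all the scalars is bounded, as are the logarithmic derivatives of the partial products. Each order of the full product is therefore a differential operator of fixed degree whose coefficients grow at most as a power of $\ln L$.

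Finally, $C_LR_{-L}v\simeq i^{-N}v$. So the coefficient of $e^{-2\pi\lambda}$ on the left of Eq.~(\ref{product}), at the energies $\varepsilon_\sigma+i\Delta$, is
\[
-2\pi i\,e^{i\pi(\nu_0+\nu_1-N)/2}\,\frac{\langle0|{\cal C}|0\rangle}{\Gamma(\nu_0)\Gamma(1-\nu_1)} .
\]
The exponential equals $e^{\pi\delta}$, and the corresponding coefficient on the right is $e^{\pi\delta}Z$. This proves Eq.~(\ref{main}) in every order. Both sides are analytic near the real $g$ axis, so it holds for all $g>0$.

\underline{Partition Function:}
Without sources ${\cal V}_j$ is one dimensional, and Eq.~(\ref{ode}) reads
\begin{equation}
\prod_\alpha(\partial_t+\eta_\alpha)\,y=e^{-it}\prod_\sigma\left[\partial_t+\varepsilon_\sigma-\tfrac i2+2ig(\pi-t)\right]y .
\label{scalar}
\end{equation}
For the two-channel model in arbitrary magnetic and quadrupolar fields, this is a single linear equation of second order.

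The case $N=M=1$ checks the constants. There
\[
\frac{y'}{y}=-\eta+\frac{\delta-\frac i2+2ig(\pi-t)}{e^{it}-1} .
\]
Using $\int_0^{2\pi}\ln[2\sin(t/2)]\,dt=0$ we find ${\cal C}=ie^{-\pi(\varepsilon+\eta)}$, and so
\begin{equation}
Z=\frac{2\pi e^{-\pi(\varepsilon+\eta)}}{|\Gamma(\frac12+\Delta+i\delta)|^2}.
\label{rlm}
\end{equation}
This is the determinant of the resonant level model, including its normalization.

\underline{Electron Green Function:}
Let ${\cal G}_{\sigma\alpha}(ip)$, $p>0$, be the Green function of $b^\dagger_\alpha f_\sigma$. Choose sources that shift $\psi_{\sigma\alpha,p}$ by $s_1$ and $\bar\psi_{\sigma\alpha,p}$ by $s_2$. The coefficient of $s_1s_2$ in Eq.~(\ref{main}) is then $\beta{\cal G}_{\sigma\alpha}(ip)$ times the partition function.

There is a shorter route. In the state $v=\psi_{\sigma\alpha,p}|0\rangle$, the operator $\frac12[\psi_p,\bar\psi_p]$ of this mode equals $-ig$ instead of $ig$. If we omit the sources and take the diagonal element in $v$, we therefore obtain $Z{\cal S}_{\sigma\alpha}(ip)$, where
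\begin{equation}
{\cal S}_{\sigma\alpha}(ip)=1-2i\Delta\,{\cal G}_{\sigma\alpha}(ip)
\end{equation}
is the one-particle scattering amplitude. The proof above is unchanged on the space of total weight $p$. For $N=M$ the gamma functions cancel, leaving
\begin{equation}
{\cal S}_{\sigma\alpha}(ip)={\cal C}_{vv}/{\cal C}_{00}.
\end{equation}

At the frequency $\pi T$, that is $p=\frac12$, only $v$ and $v'=\theta_{\alpha n}f_{\sigma m}|0\rangle$ occur, with $m=n+\frac12$. Equation~(\ref{R}) gives
\[
R_nv=(\det d_n)^{-1}\left(v-2ig\,d_{\alpha n}^{-1}v'\right),\qquad
R_mv=(\det d_m)\,v,\qquad R_mv'=-(\det d_m)\,d_{\sigma m}^{-1}v .
\]
With Eq.~(\ref{zero}) these combine to
\begin{equation}
R_mR_nv=\Big(\prod_{\sigma'\ne\sigma}d_{\sigma'm}\Big)\,d_{\alpha n}^{-1}\,d_{\sigma m}\,\Big(\prod_{\alpha'\ne\alpha}d_{\alpha'n}^{-1}\Big)\,v .
\label{swap}
\end{equation}
For all $N$ and $M$, then, $Z{\cal S}_{\sigma\alpha}(i/2)$ is obtained from the product for $Z$ by interchanging two adjacent factors in each period. For $N=M=1$ this amounts to $\varepsilon\to\varepsilon-i$. Equation~(\ref{rlm}) then gives ${\cal G}(i/2)=1/(\frac i2-\delta+i\Delta)$, as it must.

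We add a heuristic check for an interacting case; nothing else depends on it. Take $N=2$ and degenerate levels, and at low temperature neglect the unit step in frequency. With $x=d_{\alpha n}$, the eigenvalue problem for one period becomes $\chi''-(a/x)\chi'\propto x^M\chi$. Here $a=0$ for $Z$, and $a=1$ for Eq.~(\ref{swap}). These are Bessel equations with Stokes multipliers $2\cos[\pi(1+a)/(M+2)]$. They reproduce the ground state degeneracy of Ref.~\cite{AL} and its amplitude ${\cal S}=\cos\frac{2\pi}{M+2}/\cos\frac{\pi}{M+2}$, which the NCA gives only approximately~\cite{CR}.

\underline{Spin and Flavor Susceptibilities:}
Couple $s_1$ to $f^\dagger_\sigma f_{\sigma'}$ at frequency $k>0$, and $s_2$ to its adjoint at frequency $-k$. The coefficient of $s_1s_2$ in $\ln Z$ is $\beta\chi_{sp}(ik)$. Bilinears in $b$ give the flavor susceptibility in the same way, and further sources give the higher correlation functions.

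Only monomials that are neutral in spin and flavor are reached from $|0\rangle$, which keeps the systems small at low frequencies. For $k=1$ and $\sigma\ne\sigma'$ they are $1$, $s_1s_2$, and $s_2$ multiplied by
\[
\theta_{\sigma',-\frac12}f_{\sigma,\frac12},\qquad
\theta_{\alpha0}f_{\sigma,\frac12}\bar\psi_{\sigma'\alpha,-\frac12},\qquad
\psi_{\sigma\alpha,\frac12}\bar\psi_{\sigma'\alpha,-\frac12}.
\]
The matrix $K$ then has size $2M+3$. For degenerate flavors only the sums over $\alpha$ appear, so the spin susceptibility at frequency $2\pi T$ requires a $5\times5$ matrix for any $N\ge2$ and any $M$.

\underline{Relation to the Large $N$ Limit:}
Take degenerate levels and no sources. Let $U_j=R_j\cdots R_{-L}$, which is invertible as a series in $g$, and define $X_m=U_m^{-1}d_mU_m$ and $Y_n=U_n^{-1}d_nU_n$. Since $R_m=d_m^N$ and $R_n=d_n^{-M}$, Eq.~(\ref{zero}) gives exactly
\begin{align}
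X_{n+\frac12}-X_{n-\frac12}&=-i-2igM\,Y_n^{-1},\nonumber\\
Y_{m+\frac12}-Y_{m-\frac12}&=-i-2igN\,X_m^{-1},\qquad [X_{n\pm\frac12},Y_n]=2ig .
\label{nca}
\end{align}
In the NCA the inverse propagators obey
\begin{align*}
X_m&=\lambda+\varepsilon^0-im-igM\sum_n{\rm sgn}(m-n)\,Y_n^{-1},\\
Y_n&=\lambda+\eta^0-in+igN\sum_m{\rm sgn}(m-n)\,X_m^{-1}.
\end{align*}
Taking differences, as in Ref.~\cite{Florens}, yields the recursions (\ref{nca}) with commuting variables. The limit of Ref.~\cite{CR} holds $gN$ and $gM$ fixed. The NCA is thus the classical limit of the exact recursion, with $1/N$ in the role of Planck's constant.

\underline{Independence of the Cutoff:}
We now prove Eq.~(\ref{cutoff}). At $g=0$ and without sources, $C_L\Xi_L$ tends to $\prod_\sigma2\cosh\pi(\lambda+\varepsilon_\sigma)/\prod_\alpha2\sinh\pi(\lambda+\eta_\alpha)$, which is the required value. It remains to compare connected graphs, with the counterterms treated as vertices.

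Averaging with Eq.~(\ref{cov}) gives the vertex
\[
ig\,[\,{\rm sgn}(p)r(p)-{\rm sgn}(k)r(k)\,]\;\bar f_{\sigma m}f_{\sigma m'}\bar b_{\alpha n'}b_{\alpha n},
\]
where $p=m-n$, $k=m-m'=n-n'$ and ${\rm sgn}\,0=0$. It is bounded by $2|g|$, and the propagators are $O(1/(1+|j|))$. A line that returns to its own vertex forces $k=0$. On the line $f_{\sigma m}$, this loop and the counterterm add up to
\begin{equation}
g\sum_\alpha\left[\sum_\pm\sum_{p>0}\frac{r(p)}{p\pm iz_\alpha}-2\ln D\right],\qquad z_\alpha=\lambda+\eta_\alpha-im .
\end{equation}
In the second regularization $r=1$, $\ln D$ becomes $\ln L$, and the sums end at $p=L\mp m$. In both cases the sums are differences of digamma functions. The result is $O(\ln(2+|m|))$ uniformly in the cutoff, and it tends to $-g\sum_{\alpha,\pm}(\Gamma'/\Gamma)(\frac12\pm iz_\alpha)$. The same holds on boson lines.

Regard these insertions as two-leg vertices. A connected subgraph with $v\ge2$ vertices and $I$ lines has $I-v+1$ loops, so its superficial degree is $1-v<0$. By Weinberg's theorem~\cite{Weinberg}, a sum bounded by a product of powers of the line frequencies converges absolutely when every subgraph has negative degree. The logarithms cost only an arbitrarily small power. By dominated convergence, every graph with at least two vertices has the same limit in both regularizations.

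A source cannot close on itself, since $\omega\ne0$. This leaves the vacuum term of first order. It is a sum over $\sigma,\alpha$ of
\[
-ig\sum_{m,n}\frac{{\rm sgn}(m-n)\,r(m-n)}{(a-im)(c-in)}+2g\ln D\left[\sum_m\frac1{a-im}-\sum_n\frac1{c-in}\right],
\]
with $a=\lambda+\varepsilon_\sigma$ and $c=\lambda+\eta_\alpha$, or of its analog with the cutoff $L$. The last two sums are symmetric, because the equal-time constants of $n_f$ and $n_b$ cancel. In both regularizations this expression is odd under $(a,c)\to(-a,-c)$. It therefore equals half the integral of its gradient along a path from $(-a,-c)$ to $(a,c)$ that avoids the poles. The gradient consists of two-vertex graphs, whose limits agree. This proves Eq.~(\ref{cutoff}). All limits are locally uniform in $\lambda,\varepsilon,\eta$, so they pass to derivatives and to the Fourier coefficients $Z_Q$.

\underline{Convergence at All Couplings:}
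At finite $D$, $Z$ is entire in $g,\varepsilon,\eta$. We show that it is bounded on compact sets, uniformly in $D\ge1$. Its Taylor coefficients in $g$ converge, so Vitali's theorem then shows that the wide-band limit exists, is entire, and is the sum of the series used above.

Expand $Z$ on the imaginary time circle. Hybridization vertices are paired by chords. A chord whose shorter arc has length $\ell$ contributes a factor $h(\ell)$, where
\[
h(\ell)=2g\int d\epsilon\,\frac{D^2}{\epsilon^2+D^2}\,\frac{e^{-\epsilon\ell}}{1+e^{-\beta\epsilon}},\qquad
|h(\ell)|\le \frac C\ell,\qquad \int_0^\ell h=2g\ln(1+D\ell)+O(1).
\]
Call a counterterm, or a chord whose shorter arc contains no other vertex, an insertion. The sum of the insertions has a primitive bounded by $C(1+|\ln\ell|)$, uniformly in $D$. Its convolution with a bare propagator is thus at most $C\ell^{-1/2}$. On an interval of length $x$, a sequence of $a$ insertions gives at most $C^ax^{a/2}/\Gamma(1+a/2)$. The sum over $a\ge0$ is bounded, and the sum over $a\ge1$ is $O(x^{1/2})$. Diagrams made only of insertions are bounded by the same convolution estimate.

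After summing the insertions, consider a diagram with $n$ remaining chords. Its vertices divide the circle into gaps of lengths $x_i$. A chord that spans only one gap must enclose an insertion, so it costs $\ell^{-1/2}$. Every other chord costs $\ell^{-1}$.

An arc with $v$ vertices has $v-1$ gaps. The chords inside it have total exponent at most $\frac12$ for $v=2$, at most $1$ for $v=3$, and at most $v/2$ otherwise. This never exceeds $\frac23(v-1)$, and the same ratio suffices for the whole circle. By Hall's marriage theorem in its fractional form, the exponent of each chord can be distributed over the gaps it spans so that no gap receives more than $\frac23$. Since $\ell\ge x_i$ for those gaps, this gives an upper bound.

Fix an integer $J\ge2$. For a chord spanning at least $J$ gaps, distribute only $\frac56$ of its exponent in this way. For the rest, apply the inequality of arithmetic and geometric means to its first $J$ gaps:
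\[
\ell^{-1/6}\le J^{-1/6}\prod_{i=1}^Jx_i^{-1/(6J)} .
\]
A gap is used by at most $J$ such chords. Every gap now has exponent at most $\frac56$, and the exponents sum to at most $n$. There are at least $2n$ gaps, so the Dirichlet integral over them, together with the index sums, is at most $C^n/\Gamma(n)$. The constant $C$ is independent of $D$ and $J$.

When a vertex is paired, there are at most $2J$ choices of a short arc and $4n$ choices of a long one. The diagrams with $n$ chords therefore add up to at most
\begin{equation}
C^n\,(2J+4nJ^{-1/6})^n/\Gamma(n).
\label{bound}
\end{equation}
This is summable over $n$ when $J$ is large enough, which completes the proof.

\underline{Unequal Degeneracies:}
Equation~(\ref{product}) applies directly to $N\ne M$. This case is also a limit of Eq.~(\ref{main}). For $N<M$, add $M-N$ spin levels of energy $E$, replace $\eta_\alpha$ by $\eta_\alpha-2g(M-N)\ln E$, and let $E\to\infty$.

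To justify this, treat the shift as a further counterterm. For $D\to\infty$, an insertion that passes through an added level has the primitive $-2g\int_{E\ell}^\infty e^{-x}dx/x+o(1)$. This obeys the bound used above, uniformly in $E$, and tends to zero at fixed $\ell$. The dressed propagators of the added levels are likewise bounded and tend to zero. By Eq.~(\ref{bound}) and dominated convergence, the limit is the generating function of the $(N,M)$ model. For $N>M$ one adds flavor levels instead.

We have extended the large $N$, zero temperature, low frequency solution of Ref.~\cite{CR} to an exact solution at finite $N$ and $M$, for all temperatures and all Matsubara frequencies. The solution requires the wide-band limit, and the size of its matrices grows with the frequency in units of $2\pi T$. We have not continued it to real frequencies, nor derived its low temperature asymptotics rigorously. The latter is now a question about the turning points of a linear differential equation.

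\end{document}
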